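\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\B}{\mathscr B}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}
\title{Landweber and Newton iterations for cavity and obstacle inverse problems: a convergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Landweber, Levenberg--Marquardt and iteratively regularized
Gauss--Newton methods converge locally when they are used to recover perfectly
conducting cavities from one pair of Cauchy data. The dimension and the number of
cavities are arbitrary, and the unknown boundary ranges over a Sobolev space of
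sufficiently high order. The same result holds for the inverse potential problem.
It also holds for sound-soft scattering with one plane wave, for Newton steps computed
over the complex numbers and then projected on their real part. No source condition
and no condition on the nonlinearity are assumed, and we show that the usual
tangential cone condition is false in this setting. The proof rests on a
factorization of the Taylor remainder of the forward map through its derivative, up to
an exponentially small error. With noisy data we obtain logarithmic rates, which no
method can improve when the normal derivative of the field has no zero on the unknown
boundary.
\end{abstract}

%==============================================================================
\section{Introduction}
%==============================================================================

Let $\Omega\subset\mathbb R^n$, $n\geqslant2$, be a bounded domain with smooth
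boundary $\Gamma$. Let $\omega$ be an open set with boundary $\gamma$ such that
$\overline\omega\subset\Omega$ and $\Omega\setminus\overline\omega$ is connected. The
components of $\omega$ are called cavities. A real voltage $f\in H^{1/2}(\Gamma)$
produces a potential $u$ satisfying
\begin{equation}\label{laplace}
\Delta u=0\quad\text{in }\Omega\setminus\overline\omega,\qquad u=f\quad\text{on }\Gamma .
\end{equation}
We study the recovery of $\gamma$ from one measurement in three classical situations.
\begin{itemize}
\item[(P1)] \emph{Grounded cavities.} The function $u$ solves \eqref{laplace} and
vanishes on $\gamma$. One measures $\partial_\nu u|_\Gamma$.
\item[(P2)] \emph{Floating cavities.} The function $u$ solves \eqref{laplace}, and on
the boundary of each cavity it is constant and has zero flux. One measures
$\partial_\nu u|_\Gamma$.
\item[(P3)] \emph{Sound-soft obstacles.} The function $u$ solves $(\Delta+k^2)u=0$ in
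$\mathbb R^n\setminus\overline\omega$ and vanishes on $\gamma$, and
$u-\e^{ikx\cdot d}$ satisfies the Sommerfeld condition. Here $k>0$ and the unit vector
$d$ are fixed. One measures the far field pattern.
\end{itemize}
The unit normal $\nu$ points out of $\Omega$ on $\Gamma$ and out of $\omega$ on
$\gamma$.

Once $\gamma$ is described by a function $q$ in a Sobolev space $H^s$, each problem
becomes an equation $F(q)=y$. We denote its solution by $q^\dagger$, and we are given
$y^\delta$ with $\|y^\delta-y\|\leqslant\delta$. Set $T_j=F'(q_j)$. Gradient descent
for the least squares misfit is the \emph{Landweber iteration}
\begin{equation}\label{landweber}
q_{j+1}=q_j+\beta\,T_j^*\big(y^\delta-F(q_j)\big).
\end{equation}
Newton's method with Tikhonov regularization of each step reads
\begin{equation}\label{newton}
q_{j+1}=\hat q_j+\Re\,(T_j^*T_j+\alpha_j)^{-1}T_j^*
\big(y^\delta-F(q_j)+T_j(q_j-\hat q_j)\big),\qquad\alpha_j=\alpha_0\vartheta^j .
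\end{equation}
The choice $\hat q_j=q_0$ is the \emph{iteratively regularized Gauss--Newton method},
and $\hat q_j=q_j$ is the \emph{Levenberg--Marquardt method}. The real part matters
only in (P3), where we let $T_j$ act on complex valued functions. Our question is:
\emph{do these iterations converge to the true shape?}

Uniqueness for (P1) and (P2) is classical. The stability is logarithmic
(Alessandrini, Beretta, Rosset and Vessella \cite{ABRV}) and cannot be better
(Mandache \cite{Man}, Di Cristo and Rondi \cite{DR}). For recent results with one
measurement and finitely many unknowns, see \cite{ASS}. As for reconstruction, Munnier
and Ramdani \cite{MR1} found an explicit formula for the Riemann map of a single planar
cavity in (P2), from the full Dirichlet-to-Neumann map. Their approach was developed
further for several cavities \cite{MR2} and for finite conductivity \cite{CHKL}, still
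in the plane and with infinitely many measurements.

Iterative methods are free of these restrictions and have been used for thirty years,
but their theory does not cover the problems above. It requires one of two kinds of
hypotheses (see the monograph \cite{KNS}). The first, used by Bakushinskii \cite{Bak},
is that $q^\dagger-q_0$ belongs to the range of $F'(q^\dagger)^*$. This is a very
severe requirement when the singular values decay exponentially. The second is a
structural condition on $F$. The best known one is the tangential cone condition
\begin{equation}\label{tcc}
\|R(p,q)\|\leqslant\eta\,\|F(p)-F(q)\|,\qquad R(p,q):=F(p)-F(q)-F'(q)(p-q),
\end{equation}
under which Hanke, Neubauer and Scherzer \cite{HNS} proved the convergence of
\eqref{landweber}. Related conditions are used for \eqref{newton} in \cite{BNS,Han}.
Hohage \cite{Hoh} derived logarithmic rates from such conditions, with the inverse
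potential problem of Hettlich and Rundell \cite{HR} and obstacle scattering as the
intended applications. To our knowledge the conditions have not been verified for any
of these problems, and convergence has remained open; see the discussion in
\cite[Chapter~5]{CK}. The closest positive results concern other algorithms. Potthast
\cite{Pot} proved local convergence of a Newton-type scheme regularized by the point
source method, and Akduman and Kress \cite{AK} analyzed a planar conformal mapping
iteration. Kaltenbacher \cite{Kal} obtained convergence for coefficient problems by
enlarging the parameter space until the range of the derivative becomes invariant.

We give a positive answer in Theorem~\ref{thm:main}. For (P1) and (P2) the three
methods converge from every initial guess close to $q^\dagger$ in $H^s$, and for (P3)
the two Newton methods do. If $\partial_\nu u$ has no zero on $\gamma$, for instance in
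(P1) with $f>0$, any $s>n+2$ is allowed. For (P1) the last iterate then satisfies
$$\|q_J-q^\dagger\|_{H^t}\leqslant C\,|\log\delta|^{t-s},\qquad0\leqslant t\leqslant s,$$
and this rate is optimal (Theorem~\ref{thm:opt}). Zeros of $\partial_\nu u$ only raise
the threshold for $s$, so that every smooth cavity and every nonconstant voltage are
covered. The inverse potential problem is treated in Theorem~\ref{thm:pot}.

Condition \eqref{tcc} cannot be used, since it fails with every constant $\eta$, even
for concentric disks (Proposition~\ref{prop:tcc}). We replace it by a factorization
(Theorem~\ref{thm:fact}): up to an error of size $\e^{-\lambda}$, the remainder
$R(p,q)$ has the form $F'(q)w$, and the cost of $w$ is only a power of $\lambda$. This
loss is compensated by the quadratic smallness of the remainder. Such a balance is
familiar from the Nash--Moser method, used for a shape problem by H\"ormander
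\cite{Hor}. Here the iterations themselves provide the smoothing.

The result is local, and we have not tried to optimize the threshold for $s$. For (P3),
we do not treat the Landweber iteration, nor the variant of \eqref{newton} in which
the Tikhonov functional is minimized over real functions only. The reason is that $w$
is complex valued in that case.

Section~\ref{sec:bdry} expresses the derivative and the Taylor remainder through
adjoint fields. Section~\ref{sec:main} contains the factorization, the convergence
theorem and the discussion of stability. Two estimates for solutions of the Helmholtz
equation are proved in the Appendix.

%==============================================================================
\section{Boundary formulation}\label{sec:bdry}
%==============================================================================
\subsection{Background on the direct problems}

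Let $S$ be the smooth boundary of a reference family of cavities, and let $\xi$ be a
smooth outward vector field on $S$. We assume that $(x,t)\mapsto x+t\xi(x)$ is a
diffeomorphism from $S\times I$ onto an open subset of $\Omega$ (of $\mathbb R^n$ in
(P3)), where $I\ni0$ is an open interval. A function $q:S\to I$ defines the surface
$$\gamma_q=\{x+q(x)\xi(x):x\in S\},$$
which bounds a set $\omega_q$. Polar coordinates for star-shaped cavities are a special
case. Functions on $\gamma_q$ are identified with functions on $S$.

We write $\|h\|_t=\|(1-\Delta_S)^{t/2}h\|_{L^2(S)}$, and $\Pi_\mu$ is the spectral
projection of $(1-\Delta_S)^{1/2}$ on $[1,\mu]$. We shall often use
\begin{equation}\label{interp}
\|h\|_t\leqslant\mu^{t-t_1}\|h\|_{t_1}+\mu^{t-t_2}\|h\|_{t_2},
\qquad t_1\leqslant t\leqslant t_2,\quad\mu>0 .
\end{equation}
Applying \eqref{interp} with a small multiple of $\mu$, we see that for
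$0<t\leqslant t'$,
\begin{equation}\label{upgrade}
\|h\|_0\leqslant C\mu^{-t}\|h\|_t+A\quad\Longrightarrow\quad
\|h\|_0\leqslant C'\mu^{-t'}\|h\|_{t'}+2A,
\end{equation}
where $C'$ depends only on $C,t,t'$.

The three problems are treated together. In (P1) and (P2) we put $k=0$, scalars are
real, and $u^{\rm in}$ is the harmonic extension of $f$. A solution $w$ defined near
$\Gamma$ is called \emph{outgoing} if $w|_\Gamma=0$, and then
$\mathsf Mw:=\partial_\nu w|_\Gamma\in Y:=L^2(\Gamma)$. In (P3) scalars are complex,
$u^{\rm in}=\e^{ikx\cdot d}$, the word outgoing refers to the Sommerfeld condition, and
$\mathsf Mw\in Y:=L^2(\mathbb S^{n-1})$ is the far field pattern. In that case $\Omega$
denotes a ball $B_{R_0}$ such that all obstacles considered lie in $B_{R_0/4}$. Norms
without a subscript are those of $Y$, or operator norms. If $u_q$ is the field
corresponding to $\omega_q$, the forward map is
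$$F(q):=\mathsf M(u_q-u^{\rm in}).$$

For $\varphi\in H^{1/2}(S)$, let $\mathsf U_q\varphi$ be the outgoing solution of
$(\Delta+k^2)w=0$ outside $\omega_q$ with trace $\varphi$ on $\gamma_q$. In (P2) we
require instead that the trace differ from $\varphi$ by a locally constant function and
that the flux out of each cavity vanish. Thus $\mathsf U_q$ annihilates locally constant
functions in (P2). It is classical (see \cite{Kir,CK}, and also
Proposition~\ref{prop:rem} below) that $F$ is continuously differentiable on $C^3$
shapes, with
\begin{equation}\label{deriv}
F'(q)h=-\mathsf M\mathsf U_q(a_qh),\qquad
a_q:=\xi\cdot\nabla u_q|_{\gamma_q}=(\xi\cdot\nu)\,\partial_\nu u_q .
\end{equation}
Adjoints in \eqref{landweber} and \eqref{newton} are taken between $H^s(S)$ and $Y$.

\begin{assumption}\label{ass}
The true shape $q^\dagger$ belongs to $H^s(S)$. There is an integer $\kappa\geqslant0$
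such that, at each point of $S$, some derivative of $a_{q^\dagger}$ of order at most
$\kappa$ is nonzero. Moreover,
$$s>n+2\quad\text{if }\kappa=0,\qquad s\geqslant4n+10\kappa\quad\text{if }\kappa\geqslant1 .$$
\end{assumption}

\begin{rem}
In (P1) with $f\geqslant0$ and $f\neq0$, Hopf's lemma gives $\kappa=0$. In (P2),
$a_q$ vanishes somewhere on each component of $S$, so $\kappa\geqslant1$.

If $q^\dagger$ is smooth, Assumption~\ref{ass} holds for all large $s$, provided
$f\ne0$ in (P1) and $f$ is nonconstant in (P2). Indeed, suppose that $a_{q^\dagger}$
has a zero $x_0$ of infinite order. By the equation, $u-u(x_0)$ vanishes to infinite
order at $x_0$. A harmonic function that vanishes on an open piece of a smooth
boundary, and to infinite order at one of its points, is zero \cite{AE}. Applying this
to $u-u(x_0)$, or to $u(x)\e^{kx_{n+1}}$ in (P3), gives a contradiction. Compactness of
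$S$ then provides $\kappa$.
\end{rem}

Assumption~\ref{ass} is in force from now on. We set $s_*=(n+1)/2$ and
$$m=1,\quad\theta=1\quad\text{if }\kappa=0,\qquad
m=\lceil4s/5\rceil,\quad\theta=1-\frac{n+2\kappa}{s}\quad\text{if }\kappa\geqslant1 .$$
Then $\|h\|_{L^\infty}+\|h\|_{3/2}\leqslant C\|h\|_{s_*}$. Moreover $m>\kappa$ and
$s>m+2+(n-1)/2$, so that $H^s(S)\subset C^{m+2,\epsilon}(S)$ for some $\epsilon>0$.

We denote by $\B$ a small ball of real functions centered at $q^\dagger$ in $H^s(S)$,
which may be shrunk finitely many times. All constants are uniform for shapes in $\B$,
and independent of the parameter $\lambda\geqslant1$ used below. By elliptic
regularity, $u_q$ is bounded in $C^{m+2,\epsilon}$ near $\gamma_q$, $a_q$ is bounded in
$C^{m+1,\epsilon}(S)$, and
\begin{equation}\label{ellip}
\|\mathsf U_q\varphi\|_{H^1(\Omega\setminus\overline\omega_q)}\leqslant C\|\varphi\|_{1/2},
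\qquad\|\partial_\nu\mathsf U_q\varphi\|_m\leqslant C\|\varphi\|_{m+1}.
\end{equation}
Let $\mathsf G$ be the outgoing inverse of $-(\Delta+k^2)$ without cavities, and let
$\mathscr S_q\varphi=\mathsf G(\varphi\,\delta_{\gamma_q})$ be the single layer
potential. We recall from \cite{McL,Ver} that, with traces taken from inside,
\begin{equation}\label{layer}
\|\mathscr S_q\varphi\|_{H^1(\omega_q)}+\|\mathscr S_q\varphi\|_{L^2(\gamma_q)}
+\|\nabla\mathscr S_q\varphi\|_{L^2(\gamma_q)}\leqslant C\|\varphi\|_0 .
\end{equation}

\subsection{Adjoint fields near the cavities}

Let $\varrho$ be the signed distance to $\gamma_q$, negative in $\omega_q$. We fix a
small $t_0>0$ such that $\varrho$ is bounded in $C^3$ on $\{|\varrho|\leqslant2t_0\}$,
and we write $\gamma_q^t=\{\varrho=t\}$. For $\lambda\geqslant1$, we define
$$L(\lambda)=\lambda\quad\text{in (P1) and (P2)},\qquad
L(\lambda)=\frac{\lambda}{1+\log\lambda}\quad\text{in (P3)}.$$
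Roughly speaking, $L(\lambda)$ is the highest frequency on $\gamma_q$ that can be seen
in data of precision $\e^{-\lambda}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:freq}
Let $q\in\B$ and $\lambda\geqslant1$.

\noindent{\rm(i)} If $(\Delta+k^2)v=0$ in $\{\varrho<t_0\}$, then for
$|t|\leqslant t_0/(4\lambda)$ and $j\geqslant0$,
$$\|\nabla^jv\|_{L^2(\gamma_q^t)}\leqslant C_j\lambda^j\big(\|v\|_{L^2(\gamma_q)}
+\|v\|_{L^2(\omega_q)}+\e^{-\lambda}\|v\|_{H^1(\{\varrho<t_0\})}\big).$$
{\rm(ii)} If $w$ is an outgoing solution outside $\omega_q$ with trace
$\varphi\in H^{1/2}(S)$, then
$$\|\varphi\|_0\leqslant CL(\lambda)^{-1/2}\|\varphi\|_{1/2}+\e^{\lambda/2}\|\mathsf Mw\|.$$
\end{lemma}

For $g\in Y$, define $v_g$ by
$\langle\mathsf{MG}\zeta,g\rangle=\int\zeta\,v_g$ for all $\zeta$ compactly supported
in $\Omega$. Up to a constant factor, $v_g$ is the harmonic extension of $g$, or the
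Herglotz wave $\int_{\mathbb S^{n-1}}\e^{-ikx\cdot\hat x}\overline{g(\hat x)}\,{\rm d}\hat x$.
It solves $(\Delta+k^2)v_g=0$, and each of its derivatives is $O(\|g\|)$ on compact
subsets of $\Omega$. Given $q\in\B$, we introduce
$$V_g:=v_g-\mathsf U_q(v_g|_{\gamma_q}),\qquad\psi_g:=J_q\,\partial_\nu V_g|_{\gamma_q},
\qquad[g]_\lambda:=\|\psi_g\|_0+\e^{-\lambda}\|g\|,$$
where $J_q$ is the Jacobian of $S\to\gamma_q$. The trace $c_g$ of $V_g$ on $\gamma_q$
is zero in (P1) and (P3). In (P2) it is locally constant and $O(\|g\|)$, and $V_g$ has
zero flux out of each cavity. We extend $c_g$ to a locally constant function on
$\{\varrho<t_0\}$.

Let $W$ be outgoing, with $(\Delta+k^2)W=\zeta$ outside $\omega_q$ and $\zeta$
supported near $\gamma_q$. Applying the definition of $v_g$ to the extension of $W$ by
zero, we get
\begin{equation}\label{green}
\langle\mathsf MW,g\rangle=\int_{\gamma_q}(W\partial_\nu V_g-V_g\partial_\nu W)
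-\int_{\Omega\setminus\omega_q}\zeta V_g
\end{equation}
with $v_g$ in place of $V_g$. Since $v_g-V_g$ is outgoing, its contribution vanishes by
Green's formula, and \eqref{green} follows. In particular,
\begin{equation}\label{adjoint}
\langle\mathsf M\mathsf U_q\varphi,g\rangle=\int_S\varphi\,\psi_g,\qquad
\langle F'(q)h,g\rangle=-\int_Sh\,a_q\psi_g .
\end{equation}

\begin{prop}\label{prop:bern}
For $g\in Y$, $\lambda\geqslant1$ and $0\leqslant t\leqslant t_0/(4\lambda)$,
$$\|\psi_g\|_m\leqslant C\lambda^m[g]_\lambda,\qquad
\|V_g-c_g\|_{L^2(\gamma_q^t)}\leqslant C[g]_\lambda .$$
\end{prop}

\begin{proof}
Extend $V_g$ by $c_g$ in $\omega_q$. Then $v_g-V_g$ is outgoing and continuous across
$\gamma_q$, and the jump of its normal derivative identifies it with
$\mathscr S_q(\partial_\nu V_g)$. Hence $v:=v_g-c_g$ coincides with
$\mathscr S_q(\partial_\nu V_g)$ in $\omega_q$. We apply Lemma~\ref{lem:freq}(i) to $v$
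and to its first derivatives, and we use \eqref{layer}. This gives
$$\|v\|_{L^2(\gamma_q^t)}\leqslant C[g]_\lambda,\qquad
\|\nabla^{j+1}v\|_{L^2(\gamma_q^t)}\leqslant C\lambda^j[g]_\lambda\quad(0\leqslant j\leqslant m).$$
Outside $\omega_q$ we have $V_g-c_g=v-\mathsf U_q(v|_{\gamma_q})$. Both claims now
follow from \eqref{ellip} and the trace theorem.
\end{proof}

\subsection{The Taylor remainder}

\begin{prop}\label{prop:rem}
Let $p,q\in\B$ and $h=p-q$. Then $\|a_p-a_q\|_0\leqslant C\|h\|_{3/2}$. Moreover, there
is $c_0>0$ such that, whenever $\lambda\|h\|_{L^\infty}\leqslant c_0$,
$$|\langle R(p,q),g\rangle|\leqslant C\|h\|_{s_*}^2\,[g]_\lambda,\qquad g\in Y,$$
where $[g]_\lambda$ is computed at $q$.
\end{prop}

\begin{proof}
Extend $u_p$ into $\omega_p$ to a function $\tilde u_p$ with bounded $C^3$ norm near
$\overline\omega_p$. Outside $\omega_q$, set $W=\tilde u_p-u_q$ and
$\zeta=(\Delta+k^2)\tilde u_p$. The function $\zeta$ is Lipschitz and vanishes outside
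$\omega_p$. It is therefore supported in
$\{0\leqslant\varrho\leqslant C\|h\|_{L^\infty}\}$, and
$|\zeta(x+t\xi(x))|\leqslant C|h(x)|$.

On $\gamma_q$ we have $W=-hb$, up to a locally constant function in (P2), where
$$b(x):=\int_0^1\xi(x)\cdot\nabla\tilde u_p\big(x+(q+th)(x)\,\xi(x)\big)\,{\rm d}t .$$
The function $b$ is bounded in $C^2(S)$. In (P2), the flux of $W$ through each
component of $\gamma_q^{t_0}$ is zero, so its fluxes through the components of
$\gamma_q$ are bounded by $\|\zeta\|_{L^1}$. In all cases, elliptic regularity gives
$$\|W\|_{H^2(\Omega\setminus\overline\omega_q)}\leqslant
C(\|hb\|_{3/2}+\|\zeta\|_{L^2})\leqslant C\|h\|_{3/2}.$$
Since $|b-a_p|\leqslant C|h|$ and $|b-a_q|\leqslant C|h|+C|\nabla W|$ on $\gamma_q$, we
obtain
\begin{equation}\label{bma}
\|b-a_p\|_0+\|b-a_q\|_0\leqslant C\|h\|_{3/2},
\end{equation}
which proves the first claim.

We have $\mathsf MW=F(p)-F(q)$. Because of the zero fluxes just mentioned, $V_g$ can be
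replaced by $V_g-c_g$ in \eqref{green}. Subtracting \eqref{adjoint}, we find
$$\langle R(p,q),g\rangle=\int_Sh\,(a_q-b)\,\psi_g
-\int_{\Omega\setminus\omega_q}\zeta\,(V_g-c_g).$$
By \eqref{bma}, the first integral is at most
$C\|h\|_{L^\infty}\|h\|_{3/2}\|\psi_g\|_0$ in modulus. If $c_0$ is small, $\zeta$ is
supported in $\{\varrho\leqslant t_0/(4\lambda)\}$. Integrating over the surfaces
$\gamma_q^t$ and using Proposition~\ref{prop:bern}, we bound the second integral by
$C\|h\|_{L^\infty}^2[g]_\lambda$.
\end{proof}

The last lemma of this section allows us to divide by $a_q$.

\begin{lemma}\label{lem:div}
For $q\in\B$, $\mu\geqslant1$ and $\varphi\in H^m(S)$,
$$\|\varphi\|_0\leqslant C\big(\mu^\kappa\|a_q\varphi\|_0+\mu^{-m}\|\varphi\|_m\big).$$
\end{lemma}

\begin{proof}
It suffices to consider large $\mu$. The functions $a_q$ are bounded in
$C^{\kappa+1}$, and they tend to $a_{q^\dagger}$ in $L^2$ as $q\to q^\dagger$. They
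therefore converge in $C^\kappa$. After shrinking $\B$, the Taylor polynomial of degree
$\kappa$ of $a_q$ at any point, in a fixed finite atlas, has a coefficient of modulus
at least $c>0$. By scaling and compactness in the space of polynomials, this polynomial
has modulus at least $c'\mu^{-\kappa}$ on a fixed proportion of the ball of radius
$1/\mu$ around that point. The Taylor error is $O(\mu^{-\kappa-1})$, so the same holds
for $a_q$. On such a ball, Poincar\'e's inequality gives
$$\|\varphi\|_{L^2}\leqslant C\mu^\kappa\|a_q\varphi\|_{L^2}+C\mu^{-1}\|\nabla\varphi\|_{L^2}.$$
We sum the squares over a covering with bounded overlap and apply \eqref{upgrade}.
\end{proof}

%==============================================================================
\section{The convergence theorem}\label{sec:main}
%==============================================================================

Errors will be measured in the norms
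$$\nn h_\lambda:=\|h\|_s+\ell(\lambda)^s\|h\|_0,\qquad\ell(\lambda):=L(\lambda)^\theta .$$
The function $\ell$ is continuous and increasing, $\ell(1)=1$,
$\ell(\lambda)\leqslant\lambda$ and $\ell(2\lambda)\leqslant2\ell(\lambda)$. By
\eqref{interp},
\begin{equation}\label{scale}
\|h\|_t\leqslant\ell(\lambda)^{t-s}\nn h_\lambda,\qquad0\leqslant t\leqslant s .
\end{equation}

\subsection{Factorization of the Taylor remainder}

\begin{theorem}\label{thm:fact}
There are $\sigma>1$, $\varepsilon_0>0$ and $C$ such that the following holds for all
$p,q\in\B$ and $\lambda\geqslant1$.

\noindent{\rm(A)} For every $h\in H^s(S)$,
$$\nn h_\lambda\leqslant C\big(\|h\|_s+\e^\lambda\|F'(q)h\|\big).$$
{\rm(B)} If $\nn{p-q}_\lambda\leqslant\varepsilon_0$, there are $w\in H^s(S)$ and
$z\in Y$ such that
$$R(p,q)=F'(q)w+z,\qquad\nn w_\lambda+\e^\lambda\|z\|\leqslant C\lambda^{-\sigma}\nn{p-q}_\lambda^2 .$$
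In {\rm(P3)}, the functions $h$ and $w$ are complex valued.
\end{theorem}

\begin{proof}
Write $T=F'(q)$, $L=L(\lambda)$ and $\ell=\ell(\lambda)$.

(A) Let $\varphi$ be the trace of $\mathsf U_q(a_qh)$. Then
$\|\varphi\|_m\leqslant C\|h\|_m$, and Lemma~\ref{lem:freq}(ii) with \eqref{upgrade}
gives
\begin{equation}\label{A1}
\|\varphi\|_0\leqslant CL^{-m}\|h\|_m+2\e^{\lambda/2}\|Th\|.
\end{equation}
In (P1) and (P3), $\varphi=a_qh$. In (P2), $\varphi-a_qh$ is locally constant and $a_q$
has a zero on each component of $S$. Thus
$\|a_qh\|_0\leqslant C\|\varphi\|_{L^\infty}\leqslant C\|\varphi\|_{s_*}$ in every case.

We claim that
\begin{equation}\label{A2}
\|h\|_0\leqslant C\ell^{-m}\|h\|_m+C\e^\lambda\|Th\|.
\end{equation}
If $\kappa=0$, this follows from \eqref{A1}, because $\varphi=a_qh$ and $|a_q|$ is
bounded below. If $\kappa\geqslant1$, then $m\geqslant s_*$, and \eqref{interp} and
\eqref{A1} yield
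$$\|a_qh\|_0\leqslant CL^{s_*-m}\|h\|_m+CL^{s_*}\e^{\lambda/2}\|Th\|.$$
Moreover $(1-\theta)(m+\kappa)\geqslant\frac45(n+2\kappa)\geqslant\kappa+s_*$, which
means that $\ell^\kappa L^{s_*-m}\leqslant\ell^{-m}$. Lemma~\ref{lem:div} with
$\mu=\ell$ then gives \eqref{A2}. Assertion (A) follows from \eqref{A2} by
\eqref{upgrade}, applied at $\max(1,\lambda/2)$ in place of $\lambda$, since
$\ell(\lambda)^s\e^{\lambda/2}\leqslant C\e^\lambda$.

(B) For $\mu\geqslant1$ we have
$\|(1-\Pi_\mu)(a_q\psi_g)\|_0\leqslant C\mu^{-m}\|\psi_g\|_m$. Hence
Lemma~\ref{lem:div} and Proposition~\ref{prop:bern} give
$$\|\psi_g\|_0\leqslant C\mu^\kappa\|\Pi_\mu(a_q\psi_g)\|_0+C\mu^{\kappa-m}\lambda^m[g]_\lambda .$$
Choose $\mu=C_1\lambda^{m/(m-\kappa)}$, with $C_1\geqslant1$ so large that the last
term is at most $[g]_\lambda/2$. Then
\begin{equation}\label{obs}
[g]_\lambda\leqslant C\big(\mu^\kappa\|\Pi_\mu(a_q\psi_g)\|_0+\e^{-\lambda}\|g\|\big)
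\leqslant C\|\mathsf A^*g\|_{L^2(S)\times Y},
\end{equation}
where, in view of \eqref{adjoint}, $\mathsf A:L^2(S)\times Y\to Y$ is the operator
$$\mathsf A(w',z')=\mu^\kappa T\Pi_\mu w'+\e^{-\lambda}z'.$$

Next we check that, for some $\sigma>1$,
\begin{equation}\label{expo}
\mu^{s+\kappa}\ell^{2(s_*-s)}\leqslant C\lambda^{-\sigma}.
\end{equation}
Up to a power of $1+\log\lambda$, the left-hand side is a constant times
$\lambda^{-\sigma_0}$, with
$\sigma_0=2\theta(s-s_*)-(s+\kappa)m/(m-\kappa)$. If $\kappa=0$, then
$\sigma_0=s-n-1>1$. If $\kappa\geqslant1$, then $\kappa\leqslant s/10$ and
$m\geqslant4s/5$, so $(s+\kappa)m/(m-\kappa)\leqslant s+3\kappa$. Also
$\theta(s-s_*)\geqslant s-s_*-n-2\kappa$. Therefore
$\sigma_0\geqslant s-3n-1-7\kappa>1$, and \eqref{expo} is proved.

By \eqref{expo}, $\ell^{s_*-s}\leqslant C/\lambda$. Hence
$\lambda\|p-q\|_{L^\infty}\leqslant C\varepsilon_0$ by \eqref{scale}, and
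Proposition~\ref{prop:rem} applies if $\varepsilon_0$ is small. Together with
\eqref{obs}, it gives
$$|\langle R(p,q),g\rangle|\leqslant C\|p-q\|_{s_*}^2\|\mathsf A^*g\|_{L^2(S)\times Y},\qquad g\in Y .$$
By the Riesz representation theorem on the closure of the range of $\mathsf A^*$, we
have $R(p,q)=\mathsf A(w',z')$ with $\|w'\|_0+\|z'\|\leqslant C\|p-q\|_{s_*}^2$. Put
$w=\mu^\kappa\Pi_\mu w'$ and $z=\e^{-\lambda}z'$. Since $\ell\leqslant\mu$,
$$\nn w_\lambda+\e^\lambda\|z\|\leqslant C\mu^{s+\kappa}\|p-q\|_{s_*}^2,$$
and we conclude by \eqref{scale} and \eqref{expo}.
\end{proof}

\subsection{From the factorization to the convergence of the iterations}

Let $y=F(q^\dagger)$ and $\|y^\delta-y\|\leqslant\delta$. For \eqref{landweber}, we fix
$\beta>0$ with $\beta\|F'(q^\dagger)\|^2<1$, and $\tau>2$. We stop at the first index
$J$ such that $\|y^\delta-F(q_J)\|\leqslant\tau\delta$. For \eqref{newton}, we fix
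$\alpha_0>0$ and $0<\vartheta<1$, and we stop at the first index $J$ such that
$\alpha_J\leqslant\delta$. When $\delta=0$ we set $J=\infty$ in both cases.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Consider the Landweber iteration for {\rm(P1)} or
{\rm(P2)}, or one of the two Newton methods \eqref{newton} for {\rm(P1)}, {\rm(P2)} or
{\rm(P3)}. There are $\rho>0$ and $C$ such that, if $\|q_0-q^\dagger\|_s\leqslant\rho$
and $\delta\leqslant\rho^2$, the iterates are well defined and remain in $\B$ up to the
index $J$. Moreover, for $0\leqslant t\leqslant s$:
\begin{enumerate}
\item If $\delta=0$, then for $j\geqslant3$,
$$\|q_j-q^\dagger\|_t\leqslant
\begin{cases}C\,\ell(j)^{t-s}&\text{for the Newton methods},\\
C\,\ell(\log j)^{t-s}&\text{for the Landweber iteration}.\end{cases}$$
\item If $\delta>0$, then $J$ is finite and
$\|q_J-q^\dagger\|_t\leqslant C\,\ell(|\log\delta|)^{t-s}$.
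\item The Landweber iteration and the iteratively regularized Gauss--Newton method also
converge in the norm of $H^s(S)$: we have $q_j\to q^\dagger$ if $\delta=0$, and
$q_J\to q^\dagger$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

The proof uses only Theorem~\ref{thm:fact} and the continuity of $F'$. In particular,
$\rho$ and $C$ can be chosen locally uniformly in $q^\dagger$. We first need a
nonlinear form of (A).

\begin{lemma}\label{lem:stab}
There is $\eta_0>0$ such that, for $p,q\in\B$ and $\lambda\geqslant1$,
$$\eta:=\|p-q\|_s+\e^\lambda\|F(p)-F(q)\|\leqslant\eta_0
\quad\Longrightarrow\quad\nn{p-q}_\lambda\leqslant C\eta .$$
\end{lemma}

\begin{proof}
We may assume $\eta>0$. The function $x(\lambda')=\nn{p-q}_{\lambda'}$ is continuous on
$[1,\lambda]$, and $x(1)\leqslant2\eta$. If $x(\lambda')\leqslant\varepsilon_0$, then
(B) at $\lambda'$ gives
$$F'(q)(p-q+w)=F(p)-F(q)-z .$$
Applying (A) to $p-q+w$, we find $x(\lambda')\leqslant C_2(\eta+x(\lambda')^2)$, where
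we may take $C_2\geqslant2$. If $\eta_0$ is small, this excludes the value
$x(\lambda')=2C_2\eta$. Hence $x(\lambda)<2C_2\eta$.
\end{proof}

In the two proofs below, $h_j=q^\dagger-q_j$ and $T=T_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for the Newton methods]
Let $\hat h_j=q^\dagger-\hat q_j$ and $\lambda_j=1+\frac j2|\log\vartheta|$, so that
$\e^{\lambda_j}\sqrt{\alpha_j}$ is constant. Put $x_j=\nn{h_j}_{\lambda_j}$ and
$K=(T^*T+\alpha_j)^{-1}T^*$. By the spectral theorem, the operators $KT$, $1-KT$ and
$TK$ have norm at most $1$, and
$$\|K\|\leqslant\alpha_j^{-1/2},\qquad\|T(1-KT)\|\leqslant\alpha_j^{1/2}.$$
Suppose that $j<J$, $q_j\in\B$ and $x_j\leqslant\varepsilon_0$. Write
$R(q^\dagger,q_j)=Tw+z$ by (B) at $\lambda_j$, and let $z'=z+y^\delta-y$. Then
\eqref{newton} becomes
\begin{equation}\label{err}
h_{j+1}=\Re\big[(1-KT)\hat h_j-KTw-Kz'\big]=\Re(\chi-w),
\end{equation}
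where $\chi:=(1-KT)(\hat h_j+w)-Kz'$. Setting
$\varepsilon_j'=\lambda_j^{-\sigma}x_j^2+\delta\e^{\lambda_j}$, we have
$$\nn w_{\lambda_j}+\e^{\lambda_j}\|z'\|\leqslant C\varepsilon_j',\qquad
\|\chi\|_s+\e^{\lambda_j}\|T\chi\|\leqslant C(\|\hat h_j\|_s+\varepsilon_j').$$
We estimate the first expression in \eqref{err} directly, and the second one by
applying (A) to $\chi$. Since $\ell(\lambda_{j+1})\leqslant C\ell(\lambda_j)$, we get
\begin{equation}\label{rec}
\|h_{j+1}\|_s\leqslant\|\hat h_j\|_s+C\varepsilon_j',\qquad
x_{j+1}\leqslant C(\|\hat h_j\|_s+\varepsilon_j').
\end{equation}

We have $x_0\leqslant2\rho$. Assume that $x_i\leqslant C_3\rho$ for $i\leqslant j$,
where $C_3\geqslant2$ and $C_3^2\rho\leqslant1$. Since $\sigma>1$ and $\alpha_j>\delta$,
$$\sum_{i\leqslant j}\varepsilon_i'\leqslant CC_3^2\rho^2+C\sqrt\delta\leqslant C\rho .$$
As $\hat h_i$ is $h_0$ or $h_i$, \eqref{rec} gives $\|\hat h_j\|_s\leqslant C\rho$ and
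then $x_{j+1}\leqslant C\rho$, with a constant independent of $C_3$. We choose $C_3$
larger than this constant, and then $\rho$ small. By induction, $q_j\in\B$ and
$x_j\leqslant C_3\rho$ up to the index $J$. Assertions 1 and 2 follow from
\eqref{scale}, because $\lambda_J\geqslant c|\log\delta|$.

For assertion 3, let $\hat h_j=h_0$ and $\chi_j=(1-KT)h_0$. By (A),
$\nn{\chi_j}_{\lambda_j}\leqslant C\rho$, so $\chi_j$ tends weakly to zero in $H^s(S)$
as $j\to\infty$, uniformly in the data. Since $0\leqslant1-KT\leqslant1$, we have
$\|\chi_j\|_s^2\leqslant\langle\chi_j,h_0\rangle_{H^s}\to0$. Finally, \eqref{err} gives
$\|h_{j+1}\|_s\leqslant\|\chi_j\|_s+C\lambda_j^{-\sigma}+C\sqrt\delta$ for $j<J$.
\end{proof}

For the Landweber iteration, we borrow from convex optimization the Lyapunov function
that adds the squared distance to the time-weighted misfit.

\begin{proof}[Proof of Theorem~\ref{thm:main} for the Landweber iteration]
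Let $r_j=y^\delta-F(q_j)$ and $c_1=\frac\beta2(1-\frac2\tau)$. Define
$$\lambda_j=1+\tfrac12\log(j+1),\qquad b_j=\frac{\lambda_j^{-2\sigma}}{j+1},\qquad
E_j=\|h_j\|_s^2+c_1(j+1)\|r_j\|^2 .$$
The series $\sum b_j$ converges, and $E_0\leqslant C\rho^2$. Suppose that $j<J$ and that
$E_j$ is small. Then $q_j$ and $q_{j+1}$ lie in $\B$, $\beta\|T\|^2\leqslant1$ and
$\delta\leqslant\|r_j\|/\tau$.

We have $r_{j+1}=(1-\beta TT^*)r_j-R(q_{j+1},q_j)$. By (B) at $\lambda=1$, the last
term has norm at most $C\|T^*r_j\|_s^2$. Since $r_j$ is small, it follows that
\begin{equation}\label{descent}
\|r_{j+1}\|^2\leqslant\|r_j\|^2-\tfrac\beta2\|T^*r_j\|_s^2 .
\end{equation}

Next, $\|F(q_j)-y\|\leqslant2\|r_j\|$, so Lemma~\ref{lem:stab} gives
\begin{equation}\label{weak}
\nn{h_j}_{\lambda_j}\leqslant CE_j^{1/2}.
\end{equation}
By (B), $Th_j=r_j+(y-y^\delta)-Tw-z$, where
$\|w\|_s+\sqrt{j+1}\,\|z\|\leqslant C\lambda_j^{-\sigma}E_j$. Expanding the square of
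$h_{j+1}=h_j-\beta T^*r_j$, we find
$$\|h_{j+1}\|_s^2\leqslant\|h_j\|_s^2-2c_1\|r_j\|^2
+C\lambda_j^{-\sigma}E_j\Big(\|T^*r_j\|_s+\frac{\|r_j\|}{\sqrt{j+1}}\Big).$$
We add $c_1(j+2)$ times \eqref{descent} and use Young's inequality. For some $c>0$,
\begin{equation}\label{lyap}
E_{j+1}+c\big(\|r_j\|^2+(j+1)\|T_j^*r_j\|_s^2\big)\leqslant E_j+Cb_jE_j^2 .
\end{equation}
If $\rho$ is small, an induction gives $E_j\leqslant2E_0$ up to the index $J$.

Assertion 1 follows from \eqref{weak} and \eqref{scale}. If $\delta>0$, then
$c_1(j+1)\tau^2\delta^2\leqslant2E_0$ for $j<J$, so $J$ is finite. We have
$\|F(q_J)-y\|\leqslant(\tau+1)\delta$, and assertion 2 follows from
Lemma~\ref{lem:stab} with $\lambda=\frac12|\log\delta|$.

We turn to assertion 3, first with $\delta=0$. For $i<l$,
$$T_ih_l=r_l+R(q_l,q_i)-R(q^\dagger,q_i).$$
By \eqref{weak}, (B) applies to both remainders at $\lambda_i$. By \eqref{descent},
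$\|r_l\|\leqslant\|r_i\|$. Hence
$$|\langle r_i,T_ih_l\rangle|\leqslant A_i:=C\big(\|r_i\|^2+(i+1)\|T_i^*r_i\|_s^2+b_i\big),$$
and $\sum A_i<\infty$ by \eqref{lyap}. For $j<l$ we therefore have
$$\|h_l\|_s^2=\langle h_j,h_l\rangle_{H^s}-\beta\sum_{i=j}^{l-1}\langle r_i,T_ih_l\rangle
\leqslant\langle h_j,h_l\rangle_{H^s}+\beta\sum_{i\geqslant j}A_i .$$
By assertion 1, $h_l$ tends weakly to zero. Letting $l\to\infty$ and then $j\to\infty$,
we get $\|h_l\|_s\to0$. The sequence $\|r_j\|^2$ is nonincreasing and summable, so
$E_j\to0$ as well.

Finally, let $\delta\to0$ along a sequence. Passing to a subsequence, we may assume that
$J$ is constant or tends to infinity. An iterate of fixed index converges to the
corresponding iterate for exact data. If $J$ is constant, the limit of $q_J$ in
$H^s(S)$ is $q^\dagger$ by assertion 2. If $J\to\infty$, \eqref{lyap} gives
$E_J\leqslant E_j+C\sum_{i\geqslant j}b_i$ for every fixed $j$. We let $\delta\to0$ and
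then $j\to\infty$.
\end{proof}

\subsection{The inverse potential problem}

In this problem \cite{HR,Hoh}, one measures $\partial_\nu u|_\Gamma$, where
$-\Delta u=1_{\omega}$ in $\Omega$ and $u=0$ on $\Gamma$. With the notation of (P1), the
forward map is $F(q)=\mathsf{MG}1_{\omega_q}$.

\begin{theorem}\label{thm:pot}
Let $s>n+2$ and $q^\dagger\in H^s(S)$. Then Theorem~\ref{thm:main} holds for the
inverse potential problem, for the three methods, with $\ell(\lambda)=\lambda$.
\end{theorem}

\begin{proof}
It suffices to prove (A) and (B). Let $\mathsf j(x,t)>0$ be the Jacobian of
$(x,t)\mapsto x+t\xi(x)$. Then $F$ is continuously differentiable, with
$$\langle F'(q)h,g\rangle=\int_Sh\,\psi_g,\qquad
\psi_g:=\mathsf j(\cdot,q)\,v_g|_{\gamma_q}.$$
Define $[g]_\lambda$ from this $\psi_g$. As $v_g$ is harmonic,
$\|v_g\|_{L^2(\omega_q)}\leqslant C\|\psi_g\|_0$, and Lemma~\ref{lem:freq}(i) gives
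$\|\psi_g\|_1\leqslant C\lambda[g]_\lambda$. If $\nn{p-q}_\lambda$ is small, the same
lemma and \eqref{scale} give
\begin{align*}
|\langle R(p,q),g\rangle|
&=\Big|\int_S\int_q^p(p-t)\,\partial_t\big(\mathsf j\,v_g(x+t\xi)\big)\,{\rm d}t\Big|\\
&\leqslant C\lambda\|p-q\|_{n/2}^2\,[g]_\lambda
\leqslant C\lambda^{n+1-2s}\nn{p-q}_\lambda^2\,[g]_\lambda .
\end{align*}
The duality argument of Theorem~\ref{thm:fact} now yields (B), with $\sigma=s-n-1$.

For (A), we have $F'(q)h=\mathsf M\mathscr S_q((\xi\cdot\nu)h)$. The trace $\varphi$ of
this potential on $\gamma_q$ satisfies $\|\varphi\|_t\asymp\|h\|_{t-1}$ for
$t=0,\frac12$, by the invertibility of the single layer operator \cite{McL,Ver}. Hence
Lemma~\ref{lem:freq}(ii) and \eqref{upgrade}, with the indices shifted by $-1$, give
$$\|h\|_{-1}\leqslant C\lambda^{-s-1}\|h\|_s+C\e^{\lambda/2}\|F'(q)h\|.$$
Since $\|h\|_0\leqslant\lambda\|h\|_{-1}+\lambda^{-s}\|h\|_s$, assertion (A) follows.
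\end{proof}

\subsection{About stability}

When $\kappa=0$, we have $\ell=L$ and the rate in Theorem~\ref{thm:main} is the best
possible. The proof is a dimension count in the spirit of \cite{Man,DR}.

\begin{theorem}\label{thm:opt}
Let $\kappa=0$ and let $\rho>0$ be small. For every small $\delta>0$ there are $p_+$
and $p_-$ with $\|p_\pm-q^\dagger\|_s\leqslant\rho$, such that
$$\|F(p_+)-F(p_-)\|\leqslant\delta,\qquad
\|p_+-p_-\|_t\geqslant c\rho\,L(|\log\delta|)^{t-s}\quad(0\leqslant t\leqslant s).$$
\end{theorem}

\begin{proof}
We claim that there is a subspace $Y_\lambda\subset Y$, of real dimension at most
$CL(\lambda)^{n-1}$, such that $F(p)-F(q)$ is within $C\e^{-\lambda}$ of $Y_\lambda$
whenever $p$ and $q$ are within $\rho$ of $q^\dagger$.

In (P3), the spherical harmonic component of degree $j$ of a far field is
$O((C/j)^j)$, so we keep the degrees up to $CL(\lambda)$. In (P1), fix $q^+\in\B$ with
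$q^+>q^\dagger$. For small $\rho$, we have
$F(p)-F(q)=\mathsf M\mathsf U_{q^+}\varphi$ with $\|\varphi\|_0\leqslant C$. By
\eqref{adjoint} and \eqref{obs} at $q^+$, this vector equals $\mathsf A(w',z')$ with
$(w',z')$ bounded. We take for $Y_\lambda$ the range of $F'(q^+)\Pi_{C_1\lambda}$.

Let $Q$ be the orthogonal projection on $Y_\lambda$. By Weyl's law, the space of real
functions in the range of $\Pi_\mu$ has dimension larger than that of $Y_\lambda$ for
$\mu=C'L(\lambda)$. The Borsuk--Ulam theorem gives an $h$ in this space with
$\|h\|_s=\rho$ and $QF(q^\dagger+h)=QF(q^\dagger-h)$. Since
$\|h\|_t\geqslant\rho\mu^{t-s}$, it remains to take $p_\pm=q^\dagger\pm h$ and
$\lambda=2|\log\delta|$.
\end{proof}

We finish by showing that the tangential cone condition is false here. We use the
description of a cavity by its Riemann map, as in \cite{MR1}.

\begin{prop}\label{prop:tcc}
Consider {\rm(P1)} in the unit disk with $f=1$, in polar coordinates, and let $q$
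describe the concentric disk of radius $1/2$. For every $s$, there is a sequence
$p_N\to q$ in $H^s$ such that $\|R(p_N,q)\|/\|F(p_N)-F(q)\|\to\infty$.
\end{prop}

\begin{proof}
We may assume $s\geqslant2$. Let $\varepsilon=N^{-s-1}$, and let $p_N$ describe the
image of the unit circle under $\phi_N(z)=\frac12(z+\varepsilon z^{1-N})$. Then
$\|p_N-q\|_s=O(\varepsilon N^s)\to0$.

The function $\log|\phi_N^{-1}(x)|-\log|2x|$ is harmonic and uniformly bounded on
$\{|x|>3/4\}$. It vanishes at infinity and is invariant under the rotation of angle
$2\pi/N$. It is therefore $O(\e^{-cN})$ near $\Gamma$. As $\log|\phi_N^{-1}|$ vanishes
on $\gamma_{p_N}$ and $u_q=\log|2x|/\log2$, we deduce that
$\|F(p_N)-F(q)\|=O(\e^{-cN})$.

On the other hand, $\omega_{p_N}$ has area $\frac\pi4(1-(N-1)\varepsilon^2)$. By the
Cauchy--Schwarz inequality, the mean value of $p_N-q$ is at most $-cN\varepsilon^2$. The
operator $F'(q)$ is injective and diagonal in the Fourier basis, so
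$\|F'(q)(p_N-q)\|\geqslant cN^{-2s-1}$.
\end{proof}

\appendix
%==============================================================================
\section{Appendix}
%==============================================================================

We prove Lemma~\ref{lem:freq} by the frequency function method of Agmon and Almgren
(see Garofalo and Lin \cite{GL}), applied on surfaces parallel to $\gamma_q$.

\medskip\noindent\emph{The frequency function.}
For (i), let $O_t=\{\varrho<t\}$ with $|t|\leqslant t_0$. For (ii), let
$O_t=\Omega\cap\{\varrho>-t\}$ with $-t_0\leqslant t<0$, and put $v=w$. In both cases,
the part $\Sigma_t=\partial O_t\setminus\Gamma$ of the boundary moves outward with unit
speed, and $\partial_t$ denotes the derivative in that direction. We may assume
$v\ne0$. Set
$$H=\int_{\Sigma_t}|v|^2+\int_{O_t}|v|^2,\qquad
B=\Re\int_{\Sigma_t}\overline v\,\partial_tv,\qquad D=B+(k^2+1)H .$$
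By unique continuation, $H>0$. Green's formula gives
$$B=\int_{O_t}(|\nabla v|^2-k^2|v|^2)+B_0,$$
where $B_0=0$ in (i) and $B_0=-\Re\int_\Gamma\overline v\,\partial_\nu v$ in (ii). This
constant is zero in (P1) and (P2). It is nonnegative in (P3), because the modulus of
each outgoing spherical mode decreases with the radius. Hence
$D\geqslant H+\int_{O_t}|\nabla v|^2$.

The Rellich identity, with a cutoff of $\pm\nabla\varrho$ as vector field, shows that
$$\int_{\Sigma_t}\big(|\nabla v|^2-2|\partial_tv|^2\big)=O(D).$$
Differentiating in $t$ and using the Cauchy--Schwarz inequality, we obtain
$$H'=2D+O(H),\qquad
D'\geqslant2\int_{\Sigma_t}|\partial_tv|^2-CD\geqslant\frac{2B^2}H-CD\geqslant\frac{2D^2}H-C'D .$$
Thus the frequency $N=D/H\geqslant1$ satisfies
\begin{equation}\label{mono}
(\log H)'=2N+O(1),\qquad N(t)\leqslant CN(t')\quad\text{for }t\leqslant t'.
\end{equation}

\medskip\noindent\emph{Proof of {\rm(i)}.}
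We claim that
\begin{equation}\label{collar}
H(t)\leqslant C\big(H(0)+\e^{-2\lambda}H(t_0)\big),\qquad|t|\leqslant\frac{t_0}{2\lambda}.
\end{equation}
For $t\leqslant0$, this follows from $(\log H)'\geqslant-C$. Let $t>0$ and suppose that
$H(t)>\e^{-2\lambda}H(t_0)$. Integrating \eqref{mono} over $[t,t_0]$ gives
$N(t)\leqslant C\lambda$, and then $N\leqslant C\lambda$ on $[0,t]$. Therefore
$H(t)\leqslant\e^{C\lambda t}H(0)\leqslant CH(0)$, which proves \eqref{collar}.

Let $\epsilon'=t_0/(4\lambda)$ and $|t|\leqslant\epsilon'$. We integrate over
$x\in\gamma_q^t$ the interior estimate
$|\nabla^jv(x)|^2\leqslant C_j\lambda^{2j+n}\int_{B(x,\epsilon')}|v|^2$. This gives
$$\|\nabla^jv\|_{L^2(\gamma_q^t)}^2\leqslant C_j\lambda^{2j+1}\int_{\{|\varrho|<2\epsilon'\}}|v|^2
\leqslant C_j\lambda^{2j}\sup_{|t'|\leqslant2\epsilon'}H(t'),$$
and (i) follows from \eqref{collar}.

\medskip\noindent\emph{Proof of {\rm(ii)}.}
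Normalize $\|\varphi\|_{1/2}=1$ and let $\Lambda=2\|\varphi\|_0^{-2}\geqslant2$. As
$t\to0^-$, $D$ remains bounded and $\liminf H\geqslant c\|\varphi\|_0^2$. By
\eqref{mono}, $N\leqslant C\Lambda$ on $[-t_0,0)$, so that
\begin{equation}\label{lower}
H(-t_0)\geqslant\e^{-C\Lambda}.
\end{equation}
For $q\in\B$, the set $O_{-t_0}$ stays at a fixed positive distance from a fixed
neighborhood of $\overline\omega_{q^\dagger}$ that contains all the $\omega_q$. The
H\"older stability of the Cauchy problem (see \cite{ARRV}) therefore gives
$H(-t_0)\leqslant C\mathcal N^{c}$, where $c>0$ and
$$\mathcal N=\|w\|_{H^{1/2}(\Gamma)}+\|\partial_\nu w\|_{H^{-1/2}(\Gamma)}.$$
By \eqref{lower}, $\mathcal N\geqslant\e^{-C\Lambda}$. In (P1) and (P2), this means that
$\|\mathsf Mw\|\geqslant\e^{-C\Lambda}$.

In (P3), we expand $w$ in outgoing spherical modes. We estimate the modes of degree at
most $M$ by the far field, and the others by their norm on $\partial B_{R_0/3}$. The
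large order asymptotics of the Hankel functions give
$$\mathcal N\leqslant\e^{CM\log M}\|\mathsf Mw\|+C2^{-M},\qquad M\geqslant2 .$$
Taking for $M$ a large multiple of $\Lambda$, we get
$\|\mathsf Mw\|\geqslant\e^{-C\Lambda\log\Lambda}$.

In all cases, either $\e^{\lambda/2}\|\mathsf Mw\|\geqslant1\geqslant\|\varphi\|_0$, or
$\Lambda\geqslant cL(\lambda)$, that is, $\|\varphi\|_0\leqslant CL(\lambda)^{-1/2}$.
This proves (ii).\hfill$\square$

\end{document}
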